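\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Hilbert's hotel and a weakly bounded class on a CAT(0) group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ascari and Milizia proved that some CAT(0) group of type F has a second cohomology class that is weakly bounded without being bounded.
We give a short and elementary proof of their theorem.
The weakly bounded cocycle is given by a formula, which comes from a partition of $\Z$ into three infinite sets.
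\end{abstract}

\section{Introduction}

Let $G$ be a group.
A class in $H^2(G;\Z)$ is \textbf{bounded} if it is represented by a cocycle $\omega\colon G\times G\to\Z$ with finite image.
It is \textbf{weakly bounded} if it is represented by a cocycle $\omega$ such that
\[ \sup_{g\in G}|\omega(g,h)|<\infty \qquad\text{for each fixed } h\in G. \]
The question of whether these conditions agree for finitely generated groups goes back to Neumann and Reeves \cite{NR96,NR97}.
Frigerio and Sisto \cite{FS23} answered it in the negative with a group that has no finite presentation.
Ascari and Milizia then obtained the following result \cite[Theorem 1.1]{AM24}, of which we give a new proof.

\begin{thm}[Ascari--Milizia]\label{main}
There is a group $G$ such that:
\begin{enumerate}
\item\label{it:class} some class in $H^2(G;\Z)$ is weakly bounded and is not bounded;
\item\label{it:F} $G$ is of type F, that is, it has a finite $K(G,1)$;
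\item\label{it:cat} $G$ is CAT(0), that is, it acts properly and cocompactly by isometries on a CAT(0) space.
\end{enumerate}
\end{thm}

Most of the work in \cite{AM24} goes into weak boundedness.
It is reduced to a linear isoperimetric inequality by means of $\ell^\infty$-cohomology and a theorem of Milizia \cite{Mil21}.
The inequality is then proved using Lipschitz projections onto cosets, an area function for circuits, and a colouring of a Bass--Serre tree.
We replace this whole argument by one homomorphism to a semidirect product.

\subsection*{Outline of the proof}

We use the group
\begin{equation}\label{eq:G}
G=\gen{\,x,y,a,b \mid xy=yx,\ \ axa^{-1}=xy,\ \ byb^{-1}=y^{-1}\,}
\end{equation}
and the central extension $E$ obtained by changing the last relation to $byb^{-1}=y^{-1}z$.
Every power of the central element $z$ is a product of two commutators, so the Euler class is not bounded.
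On the other hand, the relations of $E$ hold if we take $x$ and $y$ to be suitable indicator functions on $\Z$, $z$ the constant function $1$, and $a$ and $b$ suitable permutations of $\Z$.
Evaluating functions at a point then gives a weakly bounded Euler cocycle.
Finally, $G$ is the fundamental group of a flat torus with two flat cylinders attached.

Property \ref{it:class} is proved from the definitions.
For properties \ref{it:F} and \ref{it:cat} we quote the link condition and the Cartan--Hadamard theorem, as is done in \cite{AM24}.
Our group is smaller than theirs, but our proof of property \ref{it:class} works for their group as well (Remark \ref{rmk:AM}).

\subsection*{Related work and applications}

\paragraph{Sources of the ideas}
Two features of the proof come from \cite{AM24}: relations that make all powers of an element commutators, and hence obstruct boundedness, and a CAT(0) model built by attaching flat cylinders.
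Mann \cite{Man20} proved that Euler classes of homeomorphism groups of Seifert manifolds are unbounded, by writing a central translation as a product of three commutators of fibrewise rotations with maps of the base.
Our homomorphism is a discrete analogue of her construction.
Evaluation at a base point was used by Gal and K\k{e}dra \cite{GK11} to define cocycles on homeomorphism groups that are bounded in one variable.
In a similar spirit, Maruyama \cite{Mar26} shows that Euler classes of flat sphere bundles are weakly bounded, which gives weakly bounded, unbounded classes on homeomorphism groups in degrees at least $4$.
Writing the constant function as a sum of differences of bounded functions and their translates is a classical expression of non-amenability; compare \cite{BW92}.
Our contribution is to observe that the simplest such identity is realized by the relations of a small CAT(0) group.

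\paragraph{Consequences of the theorem}
Gromov \cite{Gro93} conjectured that a real degree-two class on a closed manifold is bounded whenever a form representing it has a bounded primitive on the universal cover.
By \cite{FS23}, this fails for every closed manifold whose fundamental group has property \ref{it:class}, and such manifolds exist because $G$ is finitely presented.
Theorem \ref{main} also gives a quasi-isometrically trivial central extension of a group of type F with unbounded Euler class.
We refer to \cite{AM24} for these applications and their refinements.

\paragraph{Plan of the paper}
Section \ref{sec:prelim} fixes notation.
Property \ref{it:class} is proved in Section \ref{sec:class}, and properties \ref{it:F} and \ref{it:cat} in Section \ref{sec:cat}.
The remarks closing these two sections are not needed for the proof.

\section{Euler classes and bounded functions}\label{sec:prelim}

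We write $[g,h]=ghg^{-1}h^{-1}$.

\paragraph{Euler classes}
Let $z$ be a central element of infinite order in a group $E$, and let $G=E/\gen z$.
Each set-theoretic section $s\colon G\to E$ determines a function $\omega_s\colon G\times G\to\Z$ by
\begin{equation}\label{eq:euler}
s(g)\,s(h)=s(gh)\,z^{\omega_s(g,h)}.
\end{equation}
Associativity in $E$ says that $\omega_s$ is a cocycle.
Any other section has the form $g\mapsto s(g)z^{\eta(g)}$ with $\eta\colon G\to\Z$, and its cocycle is $\omega_s+\delta\eta$, where $\delta\eta(g,h)=\eta(g)+\eta(h)-\eta(gh)$.
Thus the cocycles $\omega_s$ are exactly the representatives of one class in $H^2(G;\Z)$, the \textbf{Euler class} of $E$.

\paragraph{Bounded functions}
Let $\ell^\infty(\Z,\Z)$ be the additive group of bounded functions $\Z\to\Z$.
The group $\Sym(\Z)$ of all permutations of $\Z$ acts on it by $\pi\cdot f=f\circ\pi^{-1}$.
We set
\[ W=\ell^\infty(\Z,\Z)\rtimes\Sym(\Z),\qquad (f,\pi)(f',\pi')=(f+\pi\cdot f',\ \pi\pi'), \]
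and regard both factors as subgroups of $W$.
The constant function $\one$ is central in $W$ and has infinite order.
If $\one_S$ is the indicator function of $S\subseteq\Z$, then $\pi\,\one_S\,\pi^{-1}=\one_{\pi(S)}$ in $W$.

\section{A weakly bounded, unbounded Euler class}\label{sec:class}

\subsection{The central extension}

Define
\[ E=\gen{\,x,y,a,b,z \mid z\text{ is central},\ \ xy=yx,\ \ axa^{-1}=xy,\ \ byb^{-1}=y^{-1}z\,}, \]
so that $E/\gen z$ is the group $G$ of \eqref{eq:G}.
We need two facts about $E$.

\begin{lemma}\label{lem:comm}
For every integer $n$ we have $z^n=[a,x^{2n}]\,[b,y^n]$.
\end{lemma}
\begin{proof}
The relations give $[a,x^{2n}]=(xy)^{2n}x^{-2n}=y^{2n}$ and $[b,y^n]=(y^{-1}z)^ny^{-n}=y^{-2n}z^n$.
\end{proof}

\begin{lemma}\label{lem:hotel}
There is a homomorphism $\rho\colon E\to W$ with $\rho(z)=\one$.
\end{lemma}
\begin{proof}
Partition $\Z$ into three infinite sets $A$, $B$, $C$.
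Each of $A$, $B$, $A\cup B$ and $A\cup C$ is infinite and has infinite complement.
Hence there are permutations $\sigma,\tau$ of $\Z$ with $\sigma(A)=A\cup B$ and $\tau(B)=A\cup C$.
Send
\[ x\mapsto\one_A,\qquad y\mapsto\one_B,\qquad a\mapsto\sigma,\qquad b\mapsto\tau,\qquad z\mapsto\one. \]
The relations of $E$ are respected, since $\one$ is central, functions commute with each other, and
\[ \sigma\,\one_A\,\sigma^{-1}=\one_A+\one_B,\qquad \tau\,\one_B\,\tau^{-1}=-\one_B+\one. \qedhere \]
\end{proof}

In particular $z$ has infinite order, so $E$ has an Euler class $\alpha\in H^2(G;\Z)$.

\subsection{The Euler class is not bounded}

This is the standard argument that quasimorphisms are bounded on commutators.

\begin{prop}\label{prop:unbounded}
The class $\alpha$ is not bounded.
\end{prop}
\begin{proof}
Otherwise there are a section $s$ and a constant $K$ with $|\omega_s|\le K$.
Define $\varphi\colon E\to\Z$ by $\varphi(s(g)z^k)=k$.
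Then $\varphi(z^n)=\varphi(1)+n$, and \eqref{eq:euler} gives
\[ |\varphi(ee')-\varphi(e)-\varphi(e')|\le K\qquad\text{for all } e,e'\in E. \]
It follows that $|\varphi(1)|\le K$ and that $|\varphi(e)+\varphi(e^{-1})|\le 2K$ for all $e$.
By Lemma \ref{lem:comm}, $z^n$ is a product of eight elements which form four pairs of mutual inverses.
Therefore $|\varphi(z^n)|\le 7K+4\cdot 2K$.
This gives $n\le 16K$ for every $n$, which is absurd.
\end{proof}

\subsection{The Euler class is weakly bounded}

\begin{prop}\label{prop:weak}
The class $\alpha$ is weakly bounded.
\end{prop}
\begin{proof}
Multiplying $e\in E$ by $z^k$ adds the constant $k$ to the first component of $\rho(e)$.
So each $g\in G$ has a unique lift $s(g)\in E$ such that
\[ \rho(s(g))=(f_g,\pi_g)\qquad\text{with}\qquad f_g(0)=0. \]
Applying $\rho$ to \eqref{eq:euler} and comparing first components, we get $f_g+\pi_g\cdot f_h=f_{gh}+\omega_s(g,h)\one$.
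Evaluating at $0$ yields
\[ \omega_s(g,h)=f_h\bigl(\pi_g^{-1}(0)\bigr). \]
Hence $|\omega_s(g,h)|\le\|f_h\|_\infty$, and this bound does not depend on $g$.
\end{proof}

This proves property \ref{it:class} of Theorem \ref{main}.
The two propositions use only that $E$ maps to $W$ with $z\mapsto\one$, and that every power of $z$ is a product of two commutators.

\begin{rmk}\label{rmk:AM}
The group used in \cite{AM24} is the quotient by $\gen z$ of
\[ \gen{\,a_1,t_1,a_2,t_2,b,z\mid z\text{ is central},\ [t_1,a_1]=b,\ [t_2,a_2]=bz^{-1},\ [t_1,b]=[t_2,b]=1\,}. \]
Here $[t_1^n,a_1]=b^n$ and $[t_2^n,a_2]=b^nz^{-n}$, so $z^n=[t_1^n,a_1][a_2,t_2^n]$.
With the notation of Lemma \ref{lem:hotel}, split $B$ into two infinite sets $B'$ and $B''$, and choose a permutation $\sigma'$ with $\sigma'(B')=\Z\setminus B''$.
Since $[f,\pi]=f-\pi\cdot f$ in $W$, the assignment
\[ t_1\mapsto-\one_A,\quad a_1\mapsto\sigma,\quad t_2\mapsto\one_{B'},\quad a_2\mapsto\sigma',\quad b\mapsto\one_B,\quad z\mapsto\one \]
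defines a homomorphism to $W$.
The same two proofs therefore establish property \ref{it:class} for that group.
\end{rmk}

\section{A CAT(0) model with four 2-cells}\label{sec:cat}

We use two standard results.
First, a finite piecewise Euclidean $2$-complex is locally CAT(0) if every embedded loop in every vertex link has length at least $2\pi$ \cite[II.5.2 and II.5.6]{BH99}.
Second, the universal cover of a complete, connected, locally CAT(0) length space is CAT(0), and hence contractible \cite[II.4.1 and II.1.5]{BH99}.

\begin{prop}\label{prop:cat}
The group $G$ is CAT(0) and of type F.
\end{prop}
\begin{proof}
In the flat torus $\R^2/\Z^2$, let $x$, $y$, $u$ be the closed geodesics based at the origin that correspond to the vectors $(1,0)$, $(-1,1)$, $(0,1)$.
They cut the torus into two triangles, with boundary words $xyu^{-1}$ and $yxu^{-1}$.
Add two loops $a$, $b$ of length $1$ at the origin.
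Attach a unit square along $axa^{-1}u^{-1}$, and a $1\times\sqrt2$ rectangle along $byb^{-1}y$.
The result is a finite piecewise Euclidean complex $X$ with one vertex.
Eliminating $u=xy$ from the resulting presentation of $\pi_1(X)$ gives \eqref{eq:G}.

Write $e^+$ and $e^-$ for the points of the vertex link given by the initial and terminal ends of an edge $e$.
The torus contributes to the link a circle of length $2\pi$, on which $e^+$ and $e^-$ are antipodal for $e=x,y,u$.
The eight right angles of the square and the rectangle contribute four arcs of length $\pi$:
\[ (u^+,a^+,u^-),\qquad (x^+,a^-,x^-),\qquad (y^+,b^+,y^-),\qquad (y^+,b^-,y^-). \]
These arcs have disjoint interiors, and each one joins two antipodal points of the circle.

An embedded loop that uses none of the arcs is the circle itself.
If it uses exactly one, the rest of the loop joins antipodal points within the circle, and so has length $\pi$.
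If it uses two or more, these alone have total length at least $2\pi$.
In all cases the loop has length at least $2\pi$.
So the universal cover of $X$ is CAT(0) and contractible.
Thus $X$ is a finite $K(G,1)$, and $G$ acts properly and cocompactly on a CAT(0) space by deck transformations.
\end{proof}

Propositions \ref{prop:unbounded}, \ref{prop:weak} and \ref{prop:cat} together prove Theorem \ref{main}.

\begin{rmk}
A small change makes the example free-by-cyclic.
Replace the last relation of $E$ by
\[ b\,(xy^{-1})\,b^{-1}=xy^2z^{-1}. \]
The quotient by $\gen z$ is then $F(y,a,b)\rtimes\gen x$, where $g\mapsto x^{-1}gx$ is the automorphism $y\mapsto y$, $a\mapsto ya$, $b\mapsto y^2by$.
Lemma \ref{lem:comm} becomes $z^n=[a,x^{3n}][(xy^{-1})^n,b]$.
In Lemma \ref{lem:hotel}, take $\tau$ with $\tau(A)=B$, $\tau(B)=C$ and $\tau(C)=A$, so that
\[ \tau\cdot(\one_A-\one_B)=\one_B-\one_C=\one_A+2\cdot\one_B-\one. \]
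Finally, $xy^{-1}$ and $xy^2$ correspond to the vectors $(2,-1)$ and $(-1,2)$.
These have equal length, so the two closed geodesics can be joined by a flat cylinder.
After triangulating, every vertex link is a circle of length $2\pi$, possibly with arcs of length $\pi$ attached at antipodal points, and the argument above applies.
Hence Theorem \ref{main} holds for a group of the form $F_3\rtimes\Z$.
\end{rmk}

\end{document}
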